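\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\BP}{\mathcal{P}}
\renewcommand{\phi}{\varphi}
\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof of the List Supermodular Coloring Theorem with Shorter Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Galvin's theorem on list edge coloring of bipartite graphs has been strengthened in two
directions. Borodin, Kostochka and Woodall allowed shorter lists at edges whose ends have
small degree, and Iwata and Yokoi passed from edge coloring to Schrijver's supermodular
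coloring. Yokoi proved a theorem that contains both results. We give a short proof of
Yokoi's theorem that quotes only Hall's marriage theorem. It replaces the auxiliary
colorings of the earlier proofs by labels subject to counting inequalities, and it needs a
single uncrossing argument.
\end{abstract}

\section{Introduction}
In a {\em list edge coloring} of a graph, each edge $e$ receives a color from its own list
$L(e)$, and edges with a common end receive different colors. Parallel edges are permitted.
Galvin \cite{Galvin} showed that, in a bipartite graph, lists as long as the maximum degree
always suffice. This global bound was later replaced by a local one.

\begin{theorem}[Borodin, Kostochka and Woodall \cite{BKW}]\label{thm:BKW}
A bipartite graph has a list edge coloring whenever
$|L(e)|\geq\max\{\deg(s),\deg(t)\}$ for all edges $e=st$.
\end{theorem}

Galvin's theorem also extends to the supermodular colorings of Schrijver \cite{Schrijver}.
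We follow the terminology of \cite{Yokoi}. Fix a finite set $U$. Two of its subsets are
{\em intersecting} if they meet and neither contains the other. For $\F\subseteq 2^U$, a
function $g:\F\to\Z$ is {\em intersecting-supermodular} if all intersecting $X,Y\in\F$
satisfy
\[
X\cup Y,\ X\cap Y\in\F\qquad\text{and}\qquad g(X)+g(Y)\leq g(X\cup Y)+g(X\cap Y).
\]
A map $\phi$ on $U$ {\em dominates} $g$ if $|\phi(X)|\geq g(X)$ for all $X\in\F$. Given two
such functions $g_1,g_2$ and a list $L(u)$ of colors for each $u\in U$, a {\em list
supermodular coloring} is a choice of colors $\phi(u)\in L(u)$ that dominates both
functions. An obvious necessary condition is
\begin{equation}\label{eq:nec}
g_i(X)\leq |X|\qquad(i\in\{1,2\},\ X\in\F_i),
\end{equation}
where $\F_i$ is the domain of $g_i$.

\begin{theorem}[Iwata and Yokoi \cite{IY}]\label{thm:IY}
Let $g_1,g_2$ be intersecting-supermodular functions satisfying \eqref{eq:nec}, with all
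values at most a positive integer $k$. If $|L(u)|\geq k$ for all $u\in U$, then a list
supermodular coloring exists.
\end{theorem}

The local version requires a substitute for the degree. Call $X\in\F$ {\em $g$-solid} if
$g(Y)<g(X)$ for all $Y\in\F$ with $Y\subsetneq X$, and {\em $g$-effective} if moreover
$g(X)\geq 2$. Write $\E[g]$ for the family of $g$-effective sets, and put
\[
d[g](u)=\max\bigl(\{1\}\cup\{\,g(X)\mid u\in X\in\E[g]\,\}\bigr)\qquad(u\in U).
\]

\begin{theorem}[Main Theorem; Yokoi \cite{Yokoi}]\label{thm:main}
Let $g_1,g_2$ be intersecting-supermodular functions satisfying \eqref{eq:nec}. If
$|L(u)|\geq\max\{d[g_1](u),d[g_2](u)\}$ for all $u\in U$, then a list supermodular coloring
exists.
\end{theorem}

Theorem~\ref{thm:IY} follows at once. For Theorem~\ref{thm:BKW}, let $U$ be the edge set,
let $\F_i$ consist of the stars centered in the $i$th vertex class, and let $g_i(X)=|X|$.

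The only proof of Theorem~\ref{thm:main} that we know of is the original one, which has two
stages. The first constructs auxiliary colorings $\pi_1,\pi_2$ by positive integers such
that $\pi_i$ dominates $g_i$ and $\pi_1(u)+\pi_2(u)-1\leq|L(u)|$. Its tools are Yokoi's
bunch partitions and a matching lemma from \cite{BKW}. The second stage, which is quoted
from \cite{IY}, turns $\pi_1,\pi_2$ into a list coloring. It follows Galvin's method, with
a theorem of Sands, Sauer and Woodrow \cite{SSW} in place of the stable matching theorem.

We keep this plan and these tools, and we prove both stages in full. Three changes make the
proof short.
\begin{itemize}
\item We do not ask $\pi_i$ to dominate $g_i$, but only to satisfy some counting
inequalities. Two labels then never have to be kept distinct, so the strengthened induction
hypothesis of \cite[Lemma~4.3]{Yokoi} is not needed.
\item We never shrink the ground set. Instead of forming the reduction of $g$ by a set, we
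subtract a nondecreasing submodular function from $g$. This visibly preserves
supermodularity and creates no new effective set, so the analysis of reductions in
\cite[Claim~3.1 and Section~5.2]{Yokoi} disappears.
\item Each counting inequality bounds an intersecting-supermodular function by a constant.
The bunch partitions of these functions give an explicit formula for the partial orders
needed in the second stage. Thus one uncrossing argument serves both stages.
\end{itemize}

Section~\ref{sec:key} states two key lemmas and derives Theorem~\ref{thm:main} from them.
Section~\ref{sec:bunch} contains the uncrossing argument, and Section~\ref{sec:proofs}
proves the two lemmas.

\section{Key Lemmas}\label{sec:key}
For $K\subseteq U$, define set functions
\[
n_K(X)=|X\cap K|,\qquad \chi_K(X)=\min\{1,|X\cap K|\}.
\]
Both are nonnegative, nondecreasing and submodular. Hence, if $g:\F\to\Z$ is
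intersecting-supermodular, so are $g-n_K$ and $g-\chi_K$, with the same domain $\F$.

A {\em labeling} of $W\subseteq U$ is a function $\pi:U\to\Z$ that is positive on $W$ and
zero elsewhere. One should think of $W$ as the set of elements still to be processed. Write
$X[\pi>j]=\{u\in X\mid\pi(u)>j\}$. We say that $\pi$ {\em covers} $g$ if
\begin{equation}\label{eq:cover}
g(X)\leq j+\bigl|X[\pi>j]\bigr|\qquad(X\in\F,\ j=0,1,2,\dots).
\end{equation}
The right-hand side is an upper bound on the number of colors that can appear in $X\cap W$
when each $u\in W$ is colored from $\{1,\dots,\pi(u)\}$. For $j=0$, the condition reads
$g(X)\leq|X\cap W|$.

The first lemma supplies the labels.

\begin{lemma}\label{lem:labels}
Let $g_1,g_2$ be intersecting-supermodular, and let $W\subseteq U$ satisfy
$g_i(X)\leq|X\cap W|$ for $i\in\{1,2\}$ and $X\in\F_i$. Then there are labelings
$\pi_1,\pi_2$ of $W$ such that $\pi_i$ covers $g_i$ and
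\begin{equation}\label{eq:sum}
\pi_1(u)+\pi_2(u)-1\leq\max\{d[g_1](u),d[g_2](u)\}\qquad(u\in W).
\end{equation}
\end{lemma}

The second lemma updates the labels after a set $K$ has received a new color.

\begin{lemma}\label{lem:order}
Let $g$ be intersecting-supermodular, and let $\pi$ be a labeling of $W$ that covers $g$.
Then $W$ has a partial order $\preceq$ such that, for every antichain $K$, the function
\[
\pi'(u)=
\begin{cases}
0&\text{if $u\in K$},\\
\pi(u)-1&\text{if $u\in W\setminus K$ and $v\preceq u$ for some $v\in K$},\\
\pi(u)&\text{otherwise}
\end{cases}
\]
is a labeling of $W\setminus K$ that covers $g-\chi_K$.
\end{lemma}

Color classes will be chosen by the following special case of the theorem in \cite{SSW}. We
include the usual proof, which is the rejection argument of Gale and Shapley \cite{GS}.

\begin{proposition}[Sands, Sauer and Woodrow]\label{prop:SSW}
Any two partial orders $\preceq_1,\preceq_2$ on a finite set $S$ have a common antichain
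$K$ such that each $u\in S$ satisfies $v\preceq_1u$ or $v\preceq_2u$ for some $v\in K$.
\end{proposition}
\begin{proof}
If the $\preceq_1$-minimal elements form a $\preceq_2$-antichain, they can serve as $K$.
Otherwise $w\preceq_2u$ for two distinct $\preceq_1$-minimal elements $w,u$. By induction,
take a suitable $K$ for $S\setminus\{u\}$. Some $v\in K$ satisfies $v\preceq_1w$ or
$v\preceq_2w$, and the former forces $v=w$. In either case $v\preceq_2w\preceq_2u$, so $K$
is suitable for $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:labels} with $W=U$, it is enough to prove the following statement.
\begin{quote}
If $\pi_1,\pi_2$ are labelings of $W$ covering intersecting-supermodular functions
$g_1,g_2$, respectively, and $|L(u)|\geq\pi_1(u)+\pi_2(u)-1$ for all $u\in W$, then there
are colors $\phi(u)\in L(u)$ $(u\in W)$ with $|\phi(X\cap W)|\geq g_i(X)$ for
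$i\in\{1,2\}$ and $X\in\F_i$.
\end{quote}
We induct on $|W|$. If $W=\emptyset$, then $g_i\leq0$ by \eqref{eq:cover} with $j=0$, and
we are done. Otherwise, as the lists on $W$ are nonempty, there is a color $c$ for which
$S=\{u\in W\mid c\in L(u)\}$ is nonempty. Let $\preceq_i$ be the order that
Lemma~\ref{lem:order} provides for $g_i$ and $\pi_i$. Proposition~\ref{prop:SSW}, applied
to the restrictions of these orders to $S$, gives a nonempty common antichain
$K\subseteq S$. Color $K$ with $c$, and delete $c$ from all lists.

By Lemma~\ref{lem:order}, $\pi_i'$ is a labeling of $W\setminus K$ that covers
$g_i-\chi_K$. An element of $W\setminus K$ whose list has lost $c$ lies in $S\setminus K$,
so at least one of its two labels has dropped by one. The induction hypothesis therefore
colors $W\setminus K$ without using $c$, and
\[
|\phi(X\cap W)|=|\phi(X\cap(W\setminus K))|+\chi_K(X)\geq g_i(X)\qquad(X\in\F_i).\qedhere
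\]
\end{proof}

\section{Bunch Partitions}\label{sec:bunch}
We first record three observations, valid for any function $g:\F\to\Z$. Throughout,
``minimal'' refers to inclusion among the members of $\F$.

\begin{claim}\label{claim:solid}
Let $X\in\F$, $K\subseteq U$ and $j\in\Z$.
\begin{enumerate}
\item[\rm(a)] If $X$ is minimal subject to $g(X)>j$, then $X$ is $g$-solid.
\item[\rm(b)] If $X$ is $g$-solid and $r$ is nondecreasing on the subsets of $X$, then $X$
is $(g+r)$-solid. In particular, $\E[g-n_K]\subseteq\E[g]$.
\item[\rm(c)] If $X$ is $g$-solid and meets $K$, then $g(Y)-\chi_K(Y)<g(X)$ for all
$Y\in\F$ with $Y\subseteq X$.
\end{enumerate}
\end{claim}
\begin{proof}
Parts (a) and (b) are immediate from the definitions. In (c), we have $g(Y)<g(X)$ if
$Y\neq X$, and $\chi_K(Y)=1$ if $Y=X$.
\end{proof}

The next fact is from \cite[Claim~5.1]{Yokoi}. It is modeled on a property of solid sets in
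digraphs due to B\'ar\'asz, Becker and Frank \cite{BBF}.

\begin{proposition}\label{prop:union}
Let $g$ be intersecting-supermodular. If $X,Y\in\E[g]$ meet, then $X\cup Y\in\E[g]$.
\end{proposition}
\begin{proof}
Let $Z$ be any maximizer of $g$ among the members of $\F$ contained in $X\cup Y$. Since $X$
and $Y$ are solid, $Z$ is a proper subset of neither. In particular $Z$ is nonempty, so it
meets one of them, say $X$. If $X\not\subseteq Z$, then $X$ and $Z$ are intersecting, and
\[
g(X\cup Z)\geq g(Z)+g(X)-g(X\cap Z)>g(Z),
\]
which is impossible. Hence $X\subseteq Z$. Now $Z$ meets $Y$, and the same argument gives
$Y\subseteq Z$. Thus $X\cup Y$ is the only maximizer, and so it is effective.
\end{proof}

Consequently the maximal effective sets are pairwise disjoint. Together with the singletons
of the remaining elements, they form the {\em bunch partition} of $U$. We call its parts
the {\em bunches} of $g$, and write $P[g](u)$ for the bunch containing $u$. Note that an
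effective set containing $u$ lies in $P[g](u)$, and that a bunch with more than one element
is effective.

\section{Proofs of the Key Lemmas}\label{sec:proofs}

\subsection{Finding the Labels}
We use Hall's theorem \cite{Hall}: a bipartite graph has a matching that covers a given
vertex class if every subset of that class has at least as many neighbors as elements. The
choice of $K$ below is that of \cite[Lemma~3.1]{BKW}, and the way the labels are extended
to $K$ is that of \cite{Yokoi}.

\begin{proof}[Proof of Lemma~\ref{lem:labels}]
We induct on $|W|$. For $W=\emptyset$, take $\pi_1=\pi_2=0$. Otherwise, let $\BP_i$ be the
partition of $W$ induced by the bunches of $g_i$. By symmetry, assume
$|\BP_1|\geq|\BP_2|$. For $\A\subseteq\BP_1$, let $\Gamma(\A)$ consist of the members of
$\BP_2$ that meet $\bigcup\A$. Choose a smallest nonempty $\A\subseteq\BP_1$ with
$|\Gamma(\A)|\leq|\A|$, and put $A=\bigcup\A$.

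Every nonempty $\A'\subsetneq\A$ has $|\Gamma(\A')|>|\A'|$. Also $|\Gamma(\A)|=|\A|$: this
is clear if $|\A|=1$, and otherwise follows by omitting one member of $\A$. By Hall's
theorem, there is a set $K\subseteq A$ with exactly one element in each member of $\A$ and
exactly one in each member of $\Gamma(\A)$. So, for both $i$, each bunch of $g_i$ contains
at most one element of $K$, and $P[g_i](u)$ meets $K$ whenever $u\in A$.

The functions $g_i'=g_i-n_K$ satisfy $g_i'(X)\leq|X\cap(W\setminus K)|$. Induction gives
labelings $\pi_1',\pi_2'$ of $W\setminus K$ for them. Define labelings of $W$ by
\[
\pi_1(u)=\begin{cases}\pi_1'(u)+1&(u\in A),\\ \pi_1'(u)&(u\notin A),\end{cases}
\qquad
\pi_2(u)=\begin{cases}d[g_2](u)&(u\in K),\\ \pi_2'(u)&(u\notin K).\end{cases}
\]

\paragraph{The bound \eqref{eq:sum}.}
It holds on $K$, where $\pi_1=1$. It holds on $W\setminus A$, because
$\E[g_i']\subseteq\E[g_i]$ and $g_i'\leq g_i$ give $d[g_i']\leq d[g_i]$. For
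$u\in A\setminus K$, it suffices to show $d[g_i'](u)<d[g_i](u)$ for both $i$. The bunch
$P=P[g_i](u)$ contains $u$ and an element of $K$, so it is effective and
$2\leq g_i(P)\leq d[g_i](u)$. Any $X$ with $u\in X\in\E[g_i']$ belongs to $\E[g_i]$ and
hence lies in $P$. Claim~\ref{claim:solid}(c) gives $g_i'(X)<g_i(P)$, as required.

\paragraph{The inequalities \eqref{eq:cover}.}
For $j=0$ they hold by hypothesis. Suppose that $X$ is a minimal set violating
\eqref{eq:cover} for $g_i$, $\pi_i$ and some fixed $j\geq1$. Then $g_i(X)>j$, and $X$ is
$g_i$-effective by Claim~\ref{claim:solid}(a),(b). So $X$ lies in a bunch, and
$|X\cap K|\leq1$. Since $\pi_i\geq\pi_i'$ and $\pi_i'$ covers $g_i'$, the set $X$ cannot be
disjoint from $K$. Thus $X\cap K=\{v\}$ for some $v$, and $g_i(X)=g_i'(X)+1$.

If $i=1$, then $X\cap W\subseteq P[g_1](v)\cap W\subseteq A$, and hence
\[
g_1(X)\leq(j-1)+\bigl|X[\pi_1'>j-1]\bigr|+1=j+\bigl|X[\pi_1>j]\bigr|.
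\]
If $i=2$, then $\pi_2(v)=d[g_2](v)\geq g_2(X)>j$ while $\pi_2'(v)=0$, and hence
\[
g_2(X)\leq j+\bigl|X[\pi_2'>j]\bigr|+1=j+\bigl|X[\pi_2>j]\bigr|.
\]
Both conclusions contradict the choice of $X$.
\end{proof}

\subsection{Finding the Partial Order}
\begin{proof}[Proof of Lemma~\ref{lem:order}]
For $j\geq0$, put $g^j(X)=g(X)-|X[\pi>j]|$. These functions are intersecting-supermodular,
and \eqref{eq:cover} says that $g^j\leq j$. By Claim~\ref{claim:solid}(b), we have
$\E[g^j]\subseteq\E[g^m]$ for $j\leq m$, so each bunch of $g^j$ lies in a bunch of $g^m$.

List the elements of $W$ in nondecreasing order of $\pi$. For $u,v\in W$, define
\[
v\preceq u\quad\Longleftrightarrow\quad
\text{$v$ is listed no later than $u$, and }v\in P[g^{\pi(u)}](u).
\]
The nesting of the bunches makes this relation transitive, so it is a partial order. Let
$K$ be an antichain. Since $g^1\leq1$ has no effective sets, an element of label $1$ has no
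other element below it. Hence $\pi'$ is a labeling of $W\setminus K$.

Suppose that $\pi'$ does not cover $g-\chi_K$. Then, for some $j\geq0$, the function
\[
h(Y)=g(Y)-\chi_K(Y)-\bigl|Y[\pi'>j]\bigr|\qquad(Y\in\F)
\]
takes a value greater than $j$. Let $X$ be minimal with $h(X)>j$, and put
\[
D=\{w\in X\mid\pi'(w)\leq j<\pi(w)\}.
\]
Since $h(X)=g^j(X)+|D|-\chi_K(X)$ and $g^j(X)\leq j$, we have
\begin{equation}\label{eq:D}
|D|>\chi_K(X).
\end{equation}
Let $u$ be the last listed element of $D$. Put $m=\pi(u)$ and $P=P[g^m](u)$.

We claim that $X$ is $g^m$-effective. By the choice of $u$, every $w\in X$ with $\pi(w)>m$
has $\pi'(w)>j$. So, for $Y\in\F$ with $Y\subseteq X$,
\begin{equation}\label{eq:gm}
g^m(Y)=h(Y)+\chi_K(Y)+\bigl|\{w\in Y\mid\pi'(w)>j,\ \pi(w)\leq m\}\bigr|.
\end{equation}
The last two terms are nondecreasing in $Y$, so $X$ is $g^m$-solid by
Claim~\ref{claim:solid}(a),(b). Moreover, $g^m(X)\geq j+1+\chi_K(X)\geq2$, because $j=0$
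forces $\pi'(u)=0$ and hence $u\in X\cap K$. This proves the claim. It follows that
$X\subseteq P$ and that $P$ is $g^m$-effective.

\smallskip\noindent\underline{Case $u\notin K$.}
The label of $u$ has dropped by exactly one, so $m=j+1$, and some $v\in K$ has
$v\preceq u$. Thus $P$ meets $K$. By \eqref{eq:gm} and Claim~\ref{claim:solid}(c),
\[
h(X)\leq g^m(X)-\chi_K(X)<g^m(P)\leq m=j+1,
\]
contradicting $h(X)>j$.

\smallskip\noindent\underline{Case $u\in K$.}
Let $w\in D$. Since $w\in P$ and $w$ is listed no later than $u$, we have $w\preceq u$.
Since the label of $w$ has dropped, some $v\in K$ has $v\preceq w$. As $K$ is an antichain,
$v\preceq w\preceq u$ forces $v=w=u$. Hence $|D|=1=\chi_K(X)$, contradicting \eqref{eq:D}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
Yokoi \cite{Yokoi} notes that the theorem extends to skew-supermodular functions, and the
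present proof covers them too. In that setting, an intersecting pair may satisfy
$g(X)+g(Y)\leq g(X\setminus Y)+g(Y\setminus X)$, with both differences in $\F$, in place of
the supermodular condition. Subtracting the nondecreasing functions $n_K$ and $\chi_K$
preserves this inequality. In the proof of Proposition~\ref{prop:union}, it yields
$g(Z\setminus X)>g(Z)$, which again contradicts the choice of $Z$. Supermodularity is used
nowhere else.
\end{remark}

\end{document}
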